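\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\B{\mathbf{B}}
\newcommand\bA{\mathbf{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\eps{\varepsilon}
\newcommand\vac{\varnothing}
\newcommand\op{\mathrm{op}}
\newcommand\cups{\mathsf{cup}}
\newcommand\caps{\mathsf{cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
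\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The quantum Frobenius Heisenberg basis theorem]{A short proof of the basis theorem for quantum Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the basis theorem of Brundan, Savage and Webster for the quantum Frobenius Heisenberg category $\Heis_k(A;z,t)$. It is valid for every central charge and over every commutative ring. We use neither cyclotomic quotients of higher level nor a comultiplication of Heisenberg categories. Instead we treat $z$ as a formal variable, which reduces the construction of a sufficiently large action to the invertibility of a Cauchy--Vandermonde matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a commutative ring and $A$ a symmetric Frobenius superalgebra over it. For $k\in\Z$ and $z,t\in\kk^\times$, Brundan, Savage and Webster \cite{BSW22} defined the \emph{quantum Frobenius Heisenberg category} $\Heis_k(A;z,t)$. It descends from Khovanov's Heisenberg category \cite{Kho14} through the deformations of \cite{LS13,BSW20}. Their main result \cite[Th.~9.2]{BSW22} says that, over an integral domain, every morphism space is free over a symmetric superalgebra of bubbles, with a basis of matchings decorated by dots and tokens. In this paper we give a short proof of that result (Theorem~\ref{basis}). The proof starts from the definition, quotes no result about Heisenberg categories, and works over any commutative ring.

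The hard part is linear independence, for which one needs a large module category. The method of \cite{BSW23,BSW20,BSW21,BSW22}, which grew out of \cite{Web16}, takes the product of two module categories built from cyclotomic quotients of large level, one of negative and one of positive central charge. To act on the product, one passes to a presentation in which the leftward cups and caps are generators, writes down their images under a \emph{categorical comultiplication} using ``internal bubbles'', and verifies the relations. The argument also relies on the equivalence of three presentations, a calculus of fake bubbles, the cyclotomic basis and Mackey theorems of \cite{RS20}, and an analysis of eigenvalues. We know of no other proof for general $A$ and $k$, although rewriting methods have recently given basis theorems for other diagrammatic categories \cite{BS26,GLM26}.

We keep the idea of mixing the two signs of central charge, and replace the machinery just listed by three observations; see Section~\ref{sec:action}. First, many factors of level one can do the work of two factors of large level. Second, once $z$ is a formal variable, the inversion relation defining $\Heis_k(A;z,t)$ can be checked directly on the product. To leading order in $z$, the morphism to be inverted is block triangular, and its only nontrivial diagonal block is a Cauchy--Vandermonde matrix. So the leftward cups and caps exist automatically, and no general formula for them is needed. Third, the one remaining relation concerns a bubble that slides through every string, so it need only be checked on the vacuum object. There a partial fraction expansion evaluates this bubble along with all the others.

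Several ingredients come from earlier work. Definitions by inversion go back to \cite{Rou08}, and the technique of testing identities against the inverted morphism is taken from \cite{Bru16,Bru18}. The relations in Section~\ref{sec:inversion} are forms of relations in \cite[\S\S3--5]{BSW22}. We rederive the few that we need by taking partial traces of Hecke algebra identities. The level one actions are those of \cite{Kho14,LS13} and \cite[\S6]{BSW22}. We glue them by the formula of \cite[\S7]{BSW22} for upward crossings, which comes from the classical intertwiners of affine Hecke algebras \cite{Lus89}. In Section~\ref{sec:basis}, spanning is proved by the usual straightening, using a classical fact about curves in a disc, and the reduction to upward strings streamlines the one in \cite[Th.~10.1]{BSW20}.

\section{The quantum affine wreath product category}\label{sec:wreath}

\subsection*{Conventions}

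We work with strict $\kk$-linear monoidal supercategories \cite{BE17}. Juxtaposed morphisms are composed, while juxtaposition with an object denotes a tensor product. Thus $(Eu)(\eta F)$ means $(1_E\otimes u)\circ(\eta\otimes 1_F)$. The parity of $a$ is $\bar a$. In supercommutative and symmetric superalgebras we impose the relation $uv=(-1)^{\bar u\bar v}vu$ and nothing more.

The superalgebra $A$ has an even supersymmetric trace $\tr$, a finite homogeneous basis $\B$, and a dual basis with $\tr(b^\vee c)=\delta_{b,c}$. Sums over $b$ always run over $\B$. If $s$ is the signed flip of $A\otimes A$, then $\tau:=\sum_b b\otimes b^\vee$ satisfies
\begin{equation}\label{tau}
s(\tau)=\tau,\qquad \tau u=s(u)\tau\quad(u\in A\otimes A),\qquad \textstyle\sum_b\tr(b)b^\vee=1 .
\end{equation}

\subsection*{Upward strings}

In this section $z$ need not be invertible. The \emph{quantum affine wreath product category} has one generating object $F$, drawn as $\uparrow$. Its morphisms are generated by \emph{tokens}, given by a superalgebra homomorphism $A\to\End(F)$, an even invertible \emph{dot} $x\in\End(F)$ commuting with the tokens, and an even \emph{crossing} $T\in\End(F^2)$. Number the strings from the right, write $p_i$ for $p\in\End(F)$ placed on string $i$, and write $T_i$ for $T$ placed on strings $i,i+1$. The relations are
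\begin{gather}
Tu=s(u)T\quad(u\in A\otimes A),\qquad T^2=z\tau T+1,\qquad Tx_1T=x_2,\label{hecke}\\
T_1T_2T_1=T_2T_1T_2.\label{braid}
\end{gather}
They give $T^{-1}=T-z\tau$ and $x_2T=Tx_1+z\tau x_2$ and, by induction,
\begin{equation}\label{dots}
Tx_2^r=x_1^rT+z\tau\sum_{j=1}^r x_2^jx_1^{r-j}\qquad(r\in\Z).
\end{equation}
Here and below, $\sum_{j=1}^r$ means $-\sum_{j=r+1}^0$ when $r<0$. The superalgebra $H_n:=\End(F^n)$ is generated by $P_n:=A[x^{\pm1}]^{\otimes n}$ and the $T_i$. Its defining relations are \eqref{hecke} and \eqref{braid} in every position, together with the commutation of $T_i$ with generators on other strings.

\subsection*{Intertwiners}

Let $P_n'\supseteq P_n$ be obtained by inverting all $x_i-x_j$ with $i\ne j$. Write $\tau_{ij}$ for $\tau$ placed on strings $i$ and $j$, and put
\[
\alpha_{ij}:=z\tau_{ij}\,\frac{x_j}{x_j-x_i},\qquad Q_{ij}:=1+\alpha_{ij}\alpha_{ji}.
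\]
By \eqref{tau}, we have $\alpha_{ij}+\alpha_{ji}=z\tau_{ij}$, and $Q_{ij}=Q_{ji}$ is central in $P_n'$. The simple transpositions $s_i$ act on $P_n'$ by permuting both dots and tokens.

\begin{lem}\label{intertwine}
Let $T_1,\dots,T_{n-1}$ be even elements of a superalgebra that receives a homomorphism from $P_n'$, and put $\Phi_i:=T_i-\alpha_{i,i+1}$. The defining relations of $H_n$ between a single $T_i$ and $P_n$, including the quadratic one, are together equivalent to
\begin{equation}\label{phi}
\Phi_iu=s_i(u)\Phi_i\quad(u\in P_n'),\qquad \Phi_i^2=Q_{i,i+1}.
\end{equation}
If these hold for all $i$, then the $T_i$ satisfy the braid relations if and only if the $\Phi_i$ do.
\end{lem}

\begin{proof}
Take $i=1$. The element $\alpha_{12}$ commutes with dots and moves past tokens as $T$ should. The relations $Tx_1=x_2(T-z\tau)$ and $x_1T=(T-z\tau)x_2$ read $\Phi x_1=x_2\Phi$ and $x_1\Phi=\Phi x_2$. Given the first relation in \eqref{phi}, we have $\Phi\alpha_{12}=\alpha_{21}\Phi$, so $T^2-z\tau T-1=\Phi^2-Q_{12}$. This proves the first assertion.

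For the second, distant generators pose no problem. For adjacent ones we use
\[
\alpha_{13}\alpha_{21}+\alpha_{12}\alpha_{23}=\alpha_{23}\alpha_{13},\quad
\alpha_{13}\alpha_{32}+\alpha_{23}\alpha_{12}=\alpha_{12}\alpha_{13},\quad
\alpha_{23}\alpha_{13}\alpha_{12}=\alpha_{12}\alpha_{13}\alpha_{23}.
\]
In each of these, the products of $\tau$'s agree by \eqref{tau}, leaving an elementary identity of rational functions. On expanding, they show that $T_1T_2T_1-\Phi_1\Phi_2\Phi_1$ and $T_2T_1T_2-\Phi_2\Phi_1\Phi_2$ both equal
\[
\alpha_{23}\Phi_1\Phi_2+\alpha_{12}\Phi_2\Phi_1+\alpha_{23}\alpha_{13}\Phi_1+\alpha_{12}\alpha_{13}\Phi_2+\alpha_{13}+\alpha_{23}\alpha_{13}\alpha_{12}.\qedhere
\]
\end{proof}

\begin{rem}\label{colors}
Suppose a $P_n'$-module is a direct sum indexed by colorings of the strings from a totally ordered set. Let $\Psi_i$ be operators that exchange the colors of strings $i$ and $i+1$, and satisfy $\Psi_iu=s_i(u)\Psi_i$ and the braid relations. Put $\Phi_i:=\Psi_iQ_{i,i+1}$ on the summands where string $i+1$ has a greater color than string $i$, and $\Phi_i:=\Psi_i$ elsewhere. Then the $\Phi_i$ also satisfy the braid relations. Indeed, the same pairs of strings cross, once each, on the two sides of such a relation, and the central factors $Q$ slide to the bottom.
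\end{rem}

\begin{cor}[\cite{RS20}]\label{pbw}
The positive permutation braids $T_\pi$, $\pi\in\mathfrak S_n$, form a basis of $H_n$ as a left $P_n$-module.
\end{cor}

\begin{proof}
They span by the relations. Apply Remark~\ref{colors} to $\bigoplus_\pi P_n'e_\pi$ with $\Psi_i(ue_\pi):=s_i(u)e_{s_i\pi}$, using $n$ distinct colors which, for $e_1$, decrease as the string number increases. Lemma~\ref{intertwine} gives an action of $H_n$ in which $T_\pi e_1$ is $e_\pi$ plus terms indexed by shorter permutations.
\end{proof}

\subsection*{Adjoining a right dual}

Let $\cD=\cD(A)$ be obtained by adjoining a right dual $E$ of $F$, drawn as $\downarrow$, with rightward cup $\eta\colon\one\to EF$ and cap $\eps\colon FE\to\one$. Write $u^*$ for the mate of $u$. For $p\in A[x^{\pm1}]$ put $\eta_p:=(Ep)\eta=(p^*F)\eta$ and $\eps_p:=\eps(pE)=\eps(Fp^*)$. \emph{Rotation} is the bijection
\[
\rot\colon\Hom(FX,YF)\to\Hom(XE,EY),\qquad u\mapsto(EY\eps)(EuE)(\eta XE).
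\]
The rightward crossings $FE\to EF$ are $\sigma:=\rot(T)$ and $\bar\sigma:=\rot(T^{-1})$. For $u,v\in H_2$, the zigzag identities give
\begin{gather}
(Ep)\sigma=\rot(p_2T),\qquad (p^*F)\sigma=\rot(Tp_2),\qquad \sigma(pE)=\rot(Tp_1),\label{rot1}\\
(\sigma F)(F\eta_p)=(E(p_1T))(\eta F),\qquad (Eu)(\sigma F)(F\sigma)(vE)=\rot\big((uF)T_1T_2(Fv)\big),\label{rot2}\\
\sigma-\bar\sigma=z\rot(\tau)=z\textstyle\sum_b\eta_b\,\eps_{b^\vee}.\label{rot3}
\end{gather}

The relations \eqref{hecke} and \eqref{braid} are preserved if we reverse the order of the strings and replace $T$ by $-T^{-1}$. They are also preserved if we reverse all products and replace $A$ by $A^\op$. Composing with $*$, we get an isomorphism $\Omega\colon\cD(A)\to\cD(A)$ that reverses composition, and an isomorphism $\Theta\colon\cD(A^\op)\to\cD(A)$ that reverses tensor products. Both exchange $F$ with $E$ and send dots and tokens to their mates, and
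\[
\Omega\colon\ T\mapsto-(T^{-1})^*,\ \ \eta_p\leftrightarrow\eps_p,\ \ \sigma\leftrightarrow-\bar\sigma;
\qquad
\Theta\colon\ T\mapsto T^*,\ \ \eta_p\mapsto\eta_p,\ \ \eps\mapsto\eps,\ \ \sigma\mapsto\sigma .
\]

\section{The inversion relation}\label{sec:inversion}

Now let $z,t\in\kk^\times$ and $k\in\Z$. We write $l:=|k|$ and $\delta:=\delta_{k,0}$ from here on.

\begin{defin}\label{def}
For $k\le0$, let $\cH$ be obtained from $\cD$ by adjoining the entries of a two-sided inverse to the row
\[
\rho:=\big[\,\sigma\quad \eta_{x^rb}\ (0\le r<l,\ b\in\B)\,\big]\colon FE\oplus\one^{\oplus l|\B|}\to EF .
\]
Let $\sigma'\colon EF\to FE$ be the first entry of $\rho^{-1}$. The leftward cup is $\eta':=t^{2\delta-1}\sigma'\eta_{x^l}$, and the leftward cap $\eps'\colon EF\to\one$ is defined by its composite with $\rho$:
\begin{equation}\label{cap}
\eps'\sigma=\delta t\,\eps,\qquad \eps'\eta_{x^ra}=-\delta_{r,0}\,t^{-1}z^{-1}\tr(a)\quad(0\le r<l,\ a\in A).
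\end{equation}
The counterclockwise \emph{bubbles} are $O_r(a):=\eps'\eta_{x^ra}$, for $r\in\Z$. Then $\Heis_k=\Heis_k(A;z,t)$ is the quotient of $\cH$ by the relation
\begin{equation}\label{last}
O_l(a)=(t-\delta t^{-1})z^{-1}\tr(a)\qquad(a\in A).
\end{equation}

For $k>0$, invert instead the column with entries $\sigma$ and $\eps_{x^rb}$ ($0\le r<l$, $b\in\B$), and let $\sigma'$ be the first entry of the inverse. Put $\eps':=t\,\eps_{x^l}\sigma'$, and define $\eta'$ by $\sigma(xE)\eta'=0$ and $\eps_{x^ra}\eta'=-\delta_{r,l}\,t^{-1}z^{-1}\tr(a)$ for $0<r\le l$. Then $\Heis_k$ is the quotient by the relation $\eps_a\eta'=tz^{-1}\tr(a)$.
\end{defin}

This is \cite[Def.~3.2]{BSW22} written in symbols. For $k=0$, the last relation is imposed there on $\eps_a\eta'$, which equals $t\,\eps\sigma^{-1}\eta_a=O_0(a)$.

\begin{lem}\label{flip}
For $k>0$, the map $\Omega$ induces an isomorphism $\Heis_k(A;z,t)\to\Heis_{-k}(A;z,t^{-1})^\op$ with $\sigma'\mapsto-\sigma'$, $\eta'\mapsto-\eps'$ and $\eps'\mapsto-\eta'$.
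\end{lem}

\begin{proof}
By \eqref{rot3}, replacing $\sigma$ by $\bar\sigma$ in $\rho$ is a column operation that affects neither invertibility nor $\sigma'$. So $\Omega$ matches the two inversion relations. Since $\sigma(xE)=(Ex)\bar\sigma$, the last relation for $k>0$ says that there is a morphism $\eta'$ with $\bar\sigma\eta'=0$ and $z\,\eps_{x^ra}\eta'=(\delta_{r,0}t-\delta_{r,l}t^{-1})\tr(a)$ for $0\le r\le l$. These are the conditions \eqref{cap} and \eqref{last} on $-\Omega(\eta')$, with $t^{-1}$ in place of $t$. The image of $\eps'$ is read off from its definition.
\end{proof}

For the rest of this section $k=-l\le0$. Because $\rho$ is invertible, an identity between morphisms out of $XEFY$ may be \emph{tested against} $X\rho Y$, that is, checked after composing with each entry. Define the \emph{partial trace}, which closes the leftmost string, by
\[
\Tr\colon\Hom(FX,FY)\to\Hom(X,Y),\qquad u\mapsto(\eps'Y)(Eu)(\eta X).
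\]
Morphisms on the other strings can be pulled out of $\Tr$, and
\begin{equation}\label{trrot}
(\eps'Y)\rot(u)=(Y\eps)(\Tr(u)E)\qquad(u\colon FX\to FYF).
\end{equation}
In particular, the first equation of \eqref{cap} says that $\Tr(T)=\delta t$. Let $\cO\subseteq\End(\one)$ be the subalgebra generated by the $O_r(a)$. Put $U:=T$ if $l>0$, and $U:=T^{-1}$ if $l=0$.

\begin{lem}[Curls]\label{curls}
In $\cH$ we have
\begin{equation}\label{curl}
\Tr(Tx_2^r)=\delta t\,x^r+z\sum_{j=1}^r\sum_bO_j(b)\otimes b^\vee x^{r-j},
\end{equation}
which vanishes for $0\le r<l$. In $\Heis_k$ we have $\Tr(Tx_2^l)=t$ and $\Tr(Ux_2^l)=t^{1-2\delta}$. Moreover, setting $r':=r-l$ for $r\ge l$ and $r':=r$ for $r<0$, we have in $\Heis_k$
\begin{equation}\label{triangular}
\Tr\big(U(x^ra)_2\big)\in t^{\pm1}x^{r'}a+\sum_{|j|<|r'|}\cO\otimes Ax^j\qquad(r\ge l\text{ or }r<0).
\end{equation}
\end{lem}

\begin{proof}
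Applying $\Tr$ to \eqref{dots} gives \eqref{curl}, and the vanishing follows from \eqref{cap}. In $\Heis_k$, we have $z\sum_bO_j(b)\otimes b^\vee=\delta_{j,l}t-\delta_{j,0}t^{-1}$ for $0\le j\le l$, by \eqref{tau}. So the leading term of \eqref{curl} is $tx^{r-l}$ for $r\ge l$, and $t^{-1}x^r$ for $r<0$. If $l=0$, passing from $T$ to $U$ subtracts $z\sum_bO_r(b)\otimes b^\vee$, which is $t-t^{-1}$ for $r=0$ and a lower term otherwise. Finally, $Ua_2=a_1U$.
\end{proof}

\begin{lem}[Slides]\label{slides}
The following hold in $\cH$, for $p\in A[x^{\pm1}]$, $a\in A$ and $r\in\Z$:
\begin{gather}
\eps'(p^*F)=\eps'(Ep),\label{slide1}\\
(\eps'F)(ET^{-1})(\sigma F)=F\eps',\label{slide2}\\
FO_r(a)=O_r(a)F-z\sum_{j=1}^r\sum_b(-1)^{\bar a\bar b}\,ba\,x\Tr(Tx_2^{j-1})\,x^{r-j}b^\vee.\label{slide3}
\end{gather}
In particular, $FO_l(a)=O_l(a)F$.
\end{lem}

\begin{proof}
For \eqref{slide1} we may take $p=a$ or $p=x$, and test against $\rho$. On the cups, the claim holds because $\tr$ is supersymmetric and $x$ commutes with tokens. On $\sigma$, by \eqref{rot1} and \eqref{trrot}, it says that $\Tr(Tp_2)=\Tr(p_2T)$. Both sides are $\delta ta$ if $p=a$, and both are $\delta tx+z\Tr(\tau x_2)$ if $p=x$.

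Next we test \eqref{slide2} against $F\rho$. By \eqref{rot2} and \eqref{trrot}, the test on $F\sigma$ amounts to
\[
\Tr(T_2^{-1}T_1T_2)=\Tr(T_1T_2T_1^{-1})=T\Tr(T_2)T^{-1}=\delta t .
\]
By \eqref{rot2}, the composite of the left side of \eqref{slide2} with $F\eta_{x^ra}$ is, for any $r\in\Z$, the partial trace of
\[
T^{-1}(x^ra)_1T=(x^ra)_2-z\sum_{j=1}^ra_2\tau\,x_1Tx_2^{j-1}x_1^{r-j}.
\]
Here we used \eqref{dots} and $T^{-1}x_2=x_1T$. Since $a_2\tau=\sum_b(-1)^{\bar a\bar b}(ba)_1b^\vee_2$ and $b^\vee_2T=Tb^\vee_1$, this partial trace is the right side of \eqref{slide3}. For $0\le r\le l$ it reduces to $O_r(a)F$, by Lemma~\ref{curls}. For $0\le r<l$ the bubble is a scalar, so this equals $FO_r(a)$, and \eqref{slide2} is proved. Composing \eqref{slide2} with $F\eta_{x^ra}$ for arbitrary $r$ now gives \eqref{slide3} and the last assertion.
\end{proof}

\begin{lem}\label{pivotal}
In $\Heis_k$, the morphisms $\eta',\eps'$ satisfy the zigzag identities, and the left and right mates of dots, tokens and crossings agree. Also
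\begin{equation}\label{leftcross}
\sigma'=(\eps'FE)(EUE)(EF\eta'),\qquad\text{and hence}\qquad \sigma'\eta_p=(\Tr(Up_2)E)\,\eta' .
\end{equation}
The other entries of $\rho^{-1}$ are $\cO$-linear combinations of the caps $\eps'(Ep)$ with $p\in A[x]$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{fork}
(F\eps')(\sigma'F)=(\eps'F)(EU),\qquad(\eps'E)(E\sigma')=(E\eps')(U^*F).
\end{equation}
For $l=0$ the first identity is \eqref{slide2}, since $\sigma'=\sigma^{-1}$. For $l>0$, test it against $\rho F$. On the cups both sides vanish, the right side by Lemma~\ref{curls}. On $\sigma F$ it is \eqref{slide2}, because $\eps'(Eb)\sigma=\eps'\sigma(bE)=0$ allows us to replace $T$ by $T^{-1}$. Composing this identity with $\eta_{x^l}F$ gives the zigzag identity $(F\eps')(\eta'F)=t^{2\delta-1}\Tr(Ux_2^l)=1$.

The symmetry $\Theta$ fixes $\rho$ and $\eps$, so it extends to $\cH$, fixes $\sigma',\eps',\eta'$, and descends to $\Heis_k$. Applying it to the two identities just proved, for $A^\op$, gives the second identity of \eqref{fork} and the other zigzag identity.

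Bending the rightmost string in the first identity of \eqref{fork} now gives \eqref{leftcross}. The two mates of a dot or token agree by \eqref{slide1}. Those of $U$ agree because \eqref{fork} gives
\[
\eps'(E\eps'F)(EEU)=(\eps'\otimes\eps')(E\sigma'F)=\eps'(E\eps'F)(U^*FF).
\]

Finally, the caps $\eps'(E(x^rb^\vee))$ with $0\le r<l$ kill $\sigma$, by \eqref{slide1}, \eqref{rot1}, \eqref{trrot} and Lemma~\ref{curls}. Their composites with the cups $\eta_{x^jc}$ in $\rho$ form the square matrix $(O_{r+j}(b^\vee c))$. Its $(r,j)$ block is zero for $0<r+j<l$, and is an invertible scalar for $r+j\in\{0,l\}$. After reordering the rows, this matrix is triangular and invertible over $\cO$. The last assertion follows.
\end{proof}

Consequently, every morphism of $\Heis_k$ is a linear combination of oriented tangle diagrams carrying dots and tokens. By the graphical calculus for pivotal categories \cite[\S4.2]{Sel11}, a diagram is invariant under planar isotopy, up to the signs caused by odd tokens changing height. By Lemma~\ref{flip}, the same holds for $k>0$.

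\begin{lem}\label{bubbles}
In $\Heis_k$, every clockwise bubble $\eps_q\eta'$ with $q\in A[x^{\pm1}]$ lies in $\cO$. An element of $\cO$ on one side of a string is a sum of elements of $\cO$ on the other side, multiplied by dots and tokens on the string.
\end{lem}

\begin{proof}
By \eqref{leftcross} and \eqref{triangular}, $(qE)\eta'$ is an $\cO$-linear combination of morphisms $\sigma'\eta_p$. From $\Tr(Tx_2^l)=t$ and \eqref{slide1} we get $t\eps=\eps'(Ex^l)\sigma$. Thus $t\,\eps\sigma'\eta_p=\eps'(Ex^l)\sigma\sigma'\eta_p$. This lies in $\cO$, as one sees by expanding $\sigma\sigma'$ using $\rho\rho^{-1}=1$ and Lemma~\ref{pivotal}.

By \eqref{curl}, the sum in \eqref{slide3} involves only bubbles $O_j$ with $|j|<|r|$. The second assertion follows by induction on $|r|$ for upward strings, and then by taking mates for downward ones.
\end{proof}

\section{Action on modules over quantum wreath product algebras}\label{sec:action}

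In this section $k=-l\le0$ and $z$ is an indeterminate. Thus $\cD$ is defined over $\kk[z]$, while $\cH$ and $\Heis_k$ are defined over $\kk[z^{\pm1}]$. Fix a supercommutative $\kk$-superalgebra $R$, and let $Z$ be the even part of the center of $R\otimes A$. Our $\cD$-module supercategories will be additive, with morphism spaces free of finite rank over $R[[z]]$. In them, \emph{a morphism that is invertible modulo $z$ is invertible}.

Write $\bA:=\one^{\oplus|\B|}$. Let $\cups\colon\bA\to EF$ be the row $(\eta_b)$, and let $\caps\colon FE\to\bA$ be the column $(\eps_{b^\vee})$, so that $\rot(\tau)=\cups\circ\caps$. An element $\lambda\in Z$ acts on $\bA$ by its multiplication matrix in the basis $\B$, so that $(E\lambda)\circ\cups=\cups\circ\lambda$.

\begin{lem}\label{levelone}
For $\lambda\in Z^\times$ there are $\cD$-module supercategories $\cV_\lambda$ and $\cV_\lambda^\vee$, each with a \emph{vacuum} object $\vac$ whose endomorphism algebra is $R[[z]]$, such that $x\equiv\lambda\pmod z$ on both, and the following hold.
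\begin{enumerate}
\item[(a)] On $\cV_\lambda$, the row $[\sigma\ \ \cups]\colon FE\oplus\bA\to EF$ is invertible. Also $E\vac=0$, the tokens identify $\End(F\vac)$ with $R[[z]]\otimes A$, and $x=\lambda$ on $F\vac$.
\item[(b)] On $\cV_\lambda^\vee$, the column $[\sigma\ \ \caps]^{\mathsf T}\colon FE\to EF\oplus\bA$ is invertible. Also $F\vac=0$, and $x=\lambda$ on $FE\vac$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend the scalars of $H_n$ to $R[[z]]$, and let $W_n$ be the subalgebra generated by tokens and crossings. By Corollary~\ref{pbw}, $W_{n+1}$ is a free right $W_n$-module with basis
\begin{equation}\label{cosets}
\{\,b_iT_iT_{i+1}\cdots T_n : 1\le i\le n+1,\ b\in\B\,\}.
\end{equation}
Let $\cV_\lambda$ be the direct sum over $n\ge0$ of the supercategories of free right $W_n$-supermodules of finite rank, with $\vac:=W_0$. Let $F$ and $E$ be induction and restriction, with the usual unit and counit. On $M\otimes_{W_n}W_{n+1}$, let $a$ and $x$ act by left multiplication in the second factor by
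\[
a_{n+1}\qquad\text{and}\qquad(\lambda\otimes1^{\otimes n})\,T_n\cdots T_1T_1\cdots T_n .
\]
Let $T$ act likewise by $T_{n+1}$ on $M\otimes_{W_n}W_{n+2}$. The pure braid $T_n\cdots T_1T_1\cdots T_n$ commutes with $W_n$ and with all tokens, so this is an action of $\cD$. We have $x\equiv\lambda$ because $T_i^2\equiv1\pmod z$. On the object $W_n$, the morphism $\sigma$ is
\[
W_n\otimes_{W_{n-1}}W_n\to W_{n+1},\qquad u\otimes v\mapsto uT_nv .
\]
It carries a basis onto the elements of \eqref{cosets} with $i\le n$, and $\cups$ supplies those with $i=n+1$. This proves (a).

Let $\cV_\lambda^\vee$ be the opposite of $\cV_\lambda$, with $\cD$ acting through $\Omega$. By \eqref{rot3}, the row $[\bar\sigma\ \ \cups]$ is also invertible on $\cV_\lambda$. Moreover $x^*=\lambda^*$ on $EF\vac$ in $\cV_\lambda$, as one sees by composing with $\cups$. This proves (b).
\end{proof}

Now fix a totally ordered set of \emph{colors} $I\sqcup J$ with $|I|=m+l$ and $|J|=m$. Fix also $\lambda_i\in Z$ for each color, such that
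\begin{equation}\label{generic}
\lambda_i,\qquad\lambda_i-\lambda_j,\qquad\lambda_i\otimes1-1\otimes\lambda_j\qquad\text{are invertible for all colors }i\ne j,
\end{equation}
the last of these in $R\otimes A^{\otimes2}$. Let $\cV$ be the additive envelope of the tensor product over $R[[z]]$ of the $\cV_{\lambda_i}$ ($i\in I$) and the $\cV_{\lambda_j}^\vee$ ($j\in J$). Let $\vac$ be the tuple of vacuum objects. We write $F_i,E_i,\sigma_i,\cups_i,\caps_i$ for the structure coming from the factor of color $i$.

Put $F:=\bigoplus F_i$ and $E:=\bigoplus E_i$, summing over all colors, and let tokens, $x$, $\eta$ and $\eps$ be the sums of their colored versions. On $F_iF_i$, let $T$ be the crossing of color $i$. For $i\ne j$, the endomorphism $x_2-x_1$ of $F_iF_j$ is invertible by \eqref{generic}, so $\alpha_{12}$ and $Q_{12}$ act there. On this summand put
\begin{equation}\label{glue}
T:=\alpha_{12}+\begin{cases}\Psi&\text{if }i<j,\\ \Psi Q_{12}&\text{if }i>j,\end{cases}
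\end{equation}
where $\Psi\colon F_iF_j\to F_jF_i$ is the canonical identification. Note that $T\equiv\Psi\pmod z$.

\begin{lem}\label{Daction}
These formulas define an action of $\cD$ on $\cV$.
\end{lem}

\begin{proof}
The zigzag identities are clear, and \eqref{hecke} follows from Lemma~\ref{intertwine}. We check \eqref{braid} on the sum of the $F_iF_jF_h$ over all rearrangements of a fixed triple of colors, which we may assume are not all equal. These summands are copies of a single functor. It is acted on by $H_2\otimes H_1$ or $H_1^{\otimes3}$, with the differences of dots of distinct colors inverted, and $T_1,T_2$ are given by matrices over this superalgebra. By Corollary~\ref{pbw}, the central element $\prod_{p\ne q}(x_p-x_q)$ is not a zero divisor in it. So we may invert this element and apply Lemma~\ref{intertwine} to the matrices.

Let $\Psi_p$ be the canonical identification when strings $p,p+1$ have distinct colors, and the element $T-\alpha_{12}$ of the localized $H_2$ when they have the same color. The $\Psi_p$ satisfy the braid relation, since at most one pair of strings shares a color, and that pair crosses once on each side. The $\Phi_p$ are obtained from the $\Psi_p$ as in Remark~\ref{colors}, so they satisfy it too.
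\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{invert}
The morphism $\rho$ is invertible on $\cV[z^{-1}]$. Hence $\cH$ acts on $\cV[z^{-1}]$.
\end{lem}

\begin{proof}
The component $F_jE_h\to E_iF_{i'}$ of $\sigma$ is the rotation of the component $F_iF_j\to F_{i'}F_h$ of $T$. So for $j\ne h$, the morphism $\sigma$ maps $F_jE_h$ to $E_hF_j$. Modulo $z$ this map is the canonical identification, so it is invertible. Setting aside these \emph{mixed} summands, what remains of $\rho$ is a morphism
\begin{equation}\label{diag}
\bigoplus_{j\in I\sqcup J}F_jE_j\oplus\bA^l\to\bigoplus_{i\in I\sqcup J}E_iF_i .
\end{equation}
Its component $F_jE_j\to E_iF_i$ is $\sigma_j$ if $i=j$. Otherwise, since $(1\otimes\lambda_j)\tau=(\lambda_j\otimes1)\tau$, it is
\begin{equation}\label{offdiag}
\rot(\alpha_{12})\equiv z\;\cups_i\circ\frac{\lambda_i}{\lambda_i-\lambda_j}\circ\caps_j\pmod{z^2}.
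\end{equation}
The $r$th copy of $\bA$ maps to $E_iF_i$ by $\cups_i\circ\lambda_i^r$ modulo $z$.

By Lemma~\ref{levelone}, we may identify $E_iF_i$ with $F_iE_i\oplus\bA$ for $i\in I$, and $F_jE_j$ with $E_jF_j\oplus\bA$ for $j\in J$. Then \eqref{diag} becomes a morphism
\[
G\oplus\bA^J\oplus\bA^l\to G\oplus\bA^I,\qquad G:=\bigoplus_{i\in I}F_iE_i\oplus\bigoplus_{j\in J}E_jF_j .
\]
Its restriction to $\bA^J$ is divisible by $z$, because $\sigma_j$ kills the $j$th copy of $\bA$. After dividing these columns by $z$, we obtain a morphism congruent modulo $z$ to
\[
\begin{pmatrix}1_G&*&*\\[2pt] 0&\Big(\dfrac{\lambda_i}{\lambda_i-\lambda_j}\Big)_{i\in I,\,j\in J}&\big(\lambda_i^r\big)_{i\in I,\,0\le r<l}\end{pmatrix}.
\]
It remains to see that the last two blocks of the second row form an invertible square matrix over the commutative ring $Z$. If $l=0$, divide row $i$ by $\lambda_i$. If $l>0$, subtract the column of ones from column $j$ and divide the result by $\lambda_j$. Either way we reach the Cauchy--Vandermonde matrix $\big((\lambda_i-\lambda_j)^{-1}\mid\lambda_i^r\big)$. Up to sign, its determinant is a product of differences of the $\lambda$'s and their inverses, which is a unit by \eqref{generic}.
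\end{proof}

Put $f(w):=\prod_{i\in I}(w-\lambda_i)$ and $g(w):=\prod_{j\in J}(w-\lambda_j)$. For $r\in\Z$, let $\mu_r\in Z$ be the coefficient of $w^{-r}$ in the expansion of $g/f$ at $\infty$, minus the same coefficient in its expansion at $0$.

\begin{theo}\label{action}
Assume \eqref{generic} and $f(0)=t^2g(0)$. Then evaluation at $\vac$ defines a superfunctor $\Heis_k\to\cV[z^{-1}]$. It sends $O_r(a)$ to the scalar $tz^{-1}\tr(a\mu_r)\in R(\!(z)\!)$.
\end{theo}

\begin{proof}
By \eqref{generic} there is a partial fraction expansion
\[
\frac{g(w)}{f(w)}=\delta+\sum_{i\in I}\frac{\gamma_i}{w-\lambda_i},\qquad\gamma_i\in Z .
\]
Expanding it at $\infty$ and at $0$, and evaluating it at $w=\lambda_j$, we get
\begin{equation}\label{fractions}
\sum_{i\in I}\gamma_i\lambda_i^{r-1}=\mu_r\quad(r\in\Z),\qquad\sum_{i\in I}\frac{\gamma_i}{\lambda_i-\lambda_j}=\delta\quad(j\in J).
\end{equation}
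The object $EF\vac$ is the sum of mixed summands and of the $E_iF_i\vac$ for $i\in I$, which $\cups_i$ identifies with $\bA\vac$. Define $e\colon EF\vac\to\vac$ to be zero on the mixed summands, and to have composite $tz^{-1}\tr(a\gamma_i\lambda_i^{-1})$ with the color $i$ component of $\eta_a$. Since $x=\lambda_i$ on $F_i\vac$, we have $e\,\eta_{x^ra}=tz^{-1}\tr(a\mu_r)$ for all $r$. For $0\le r\le l$ we have $\mu_r=\delta_{r,l}-\delta_{r,0}t^{-2}$, so these are the values prescribed by \eqref{cap} and \eqref{last}.

The object $FE\vac$ is the sum of mixed summands, on which $e\sigma$ and $\eps$ vanish, and of the $F_jE_j\vac$ for $j\in J$. On the latter, \eqref{offdiag} is an equality by Lemma~\ref{levelone}. So there
\[
e\sigma=t\sum_b\tr\Big(b\sum_{i\in I}\frac{\gamma_i}{\lambda_i-\lambda_j}\Big)\eps_{b^\vee}=\delta t\,\eps,
\]
by \eqref{fractions} and \eqref{tau}. Thus $e$ satisfies \eqref{cap}, so it is the value of $\eps'$ at $\vac$. This computes the bubbles, and shows that \eqref{last} holds at $\vac$.

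Let $\omega_a$ be the difference of the two sides of \eqref{last}. In $\cH$ we have $F\omega_a=\omega_aF$ by Lemma~\ref{slides}, and hence $E\omega_a=\omega_aE$ by taking mates. So the kernel of $\cH\to\Heis_k$ is spanned by morphisms $\phi\otimes\omega_a$, and these vanish at $\vac$.
\end{proof}

\section{Basis theorem}\label{sec:basis}

We return to arbitrary $k\in\Z$ and $z,t\in\kk^\times$. Let $C(A)$ be the quotient of $A$ by the span of its supercommutators, and let $\Sym(A)$ be the symmetric superalgebra on countably many copies of $C(A)$. In
\[
S:=\Sym(A)\otimes\Sym(A),
\]
index the copies by the integers $r>l$ in the first factor, and by $r<0$ in the second. Write $o_r(a)$ for the class of $a$ in copy $r$. By \eqref{slide1} and Lemma~\ref{flip}, a bubble depends only on the class of its token in $C(A)$. So there is a homomorphism
\[
\beta\colon S\to\End_{\Heis_k}(\one),\qquad
o_r(a)\mapsto\begin{cases}\eps'\eta_{x^ra}&\text{if }k\le0,\\ \eps_{x^ra}\eta'&\text{if }k>0.\end{cases}
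\]
Each morphism space becomes a right $S$-module by $\phi\theta:=\phi\otimes\beta(\theta)$.

\begin{rem}
Up to rescaling the generators by units, $\beta$ is the homomorphism of \cite[\S9]{BSW22}, written on the generators called $e_n(a)$ there if $k\le0$, and on those called $h_n(a)$ if $k>0$. Either family generates $\Sym(A)$ freely. Indeed, their generating functions are $\tr(a\mathbf e(w))$ and $\tr(a\mathbf e(-w)^{-1})$ for an even central series $\mathbf e(w)$ over $\Sym(A)\otimes A$, so an involution of $\Sym(A)$ exchanges them.
\end{rem}

Let $X,Y$ be words in $E$ and $F$, viewed as the lower and upper boundaries of a diagram. A \emph{matching} pairs each boundary point where a string starts with one where a string ends. A \emph{reduced lift} of it is an undecorated diagram realizing this pairing, without closed components, in which no string crosses itself and any two strings cross at most once. Choose one reduced lift of each matching. Let $B_\circ(X,Y)$ consist of these lifts with an element $x^rb$ ($r\in\Z$, $b\in\B$) placed at the end of each string.

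We use the following classical fact, due to Steinitz and Ringel; see \cite[Lems.~1.4 and 1.6]{HS94} or \cite[Lems.~2.2 and 3.1]{CdM20}. \emph{A finite family of closed curves and boundary-to-boundary arcs in general position in a disc can be carried to any reduced family with the same pairing of endpoints by isotopies, flips of empty triangles, and removals of empty circles, monogons and bigons.} If the first family is itself reduced, no removals occur, since the pairing determines the number of crossings of a reduced family.

\begin{lem}\label{span}
Let $k\le0$. Then $B_\circ(X,Y)$ spans $\Hom_{\Heis_k}(X,Y)$ over $S$. If it is a basis for one choice of reduced lifts, then it is a basis for every choice.
\end{lem}

\begin{proof}
Consider a diagram modulo diagrams with fewer crossings. By \eqref{hecke} and its rotations, we may switch crossings and slide dots and tokens along strings, up to sign. We go through the moves listed above.

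By Lemma~\ref{bubbles}, an empty circle can be traded for dots, tokens, and elements of $\cO=\beta(S)$ at the right edge.

An empty bigon is a rotation of $TT^{-1}$, $\sigma'\sigma$ or $\sigma\sigma'$. The first two are identities. By Lemma~\ref{pivotal}, $\sigma\sigma'-1$ is an $\cO$-linear combination of crossingless diagrams $\eta_p\,\eps'(Eq)$. An empty monogon is a rotation of $\Tr(T)=\delta t$ or of $\sigma\eta'=t^{2\delta-1}\sigma\sigma'\eta_{x^l}$, so it too is a combination of crossingless diagrams. Thus a diagram with an empty monogon or bigon is zero modulo fewer crossings.

The flip of a triangle that is not cyclically oriented is a rotation of \eqref{braid}. For a cyclically oriented triangle, \eqref{braid} and \eqref{rot2} give $(ET)(\sigma F)(F\sigma)=(\sigma F)(F\sigma)(TE)$. Composing with $\sigma'F$ above and $F\sigma'$ below, we get
\[
(\sigma'F)(ET)(\sigma F)(F(\sigma\sigma'))=(F\sigma)(TE)(F\sigma').
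\]
Replacing $\sigma\sigma'$ by $1$ gives the required flip. Each error term contains $(ET)(\sigma F)(F\eta_p)=(E(Tp_1T))(\eta F)$, and $Tp_1T\in P_2+P_2T$. So the error terms are combinations of diagrams with at most two crossings.

By induction, a diagram with $d$ crossings is an $S$-linear combination of elements of $B_\circ(X,Y)$ with at most $d$ crossings. The same moves show that two choices of lifts are related by a transition matrix that is triangular with respect to the number of crossings, with signs on the diagonal.
\end{proof}

\begin{lem}\label{reduce}
Let $k\le0$. If $B_\circ(F^n,F^n)$ is a basis for all $n$, then $B_\circ(X,Y)$ is a basis for all $X,Y$.
\end{lem}

\begin{proof}
Bending the lower boundary up on the left is an $S$-linear bijection preserving reduced lifts. So it suffices to treat the spaces $V(X):=\Hom(\one,X)$. The hypothesis covers $X=E^nF^n$, and $V(E^nF^{n'})=0$ for $n\ne n'$. Any other word has the form $X=X_1FEX_2$. By induction on the length, and then on the number of pairs in which an $F$ precedes an $E$, we may assume the result for $X':=X_1EFX_2$ and for $X_1X_2$.

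Let $M:=A[x^{\pm1}]\otimes V(X_1X_2)$. Inserting $(pE)\eta'$ or $\eta_p$ between $X_1$ and $X_2$ defines $S$-linear maps $\iota\colon M\to V(X)$ and $\iota'\colon M\to V(X')$. For the matchings that join the two displayed letters, choose lifts obtained by inserting a cup in this way. The corresponding elements of $B_\circ(\one,X)$ and $B_\circ(\one,X')$ are, up to sign, the images of a basis of $M$. In particular, $\iota'$ is injective.

Write $M=M_0\oplus M_1$, where $M_0$ involves the powers $x^r$ with $0\le r<l$, and $M_1$ involves the others. Since $\rho$ is invertible, $\sigma'\colon V(X')\to V(X)$ is onto with kernel $\iota'(M_0)$. By \eqref{leftcross} and \eqref{triangular}, the restriction of $\sigma'\iota'$ to $M_1$ is $\iota\Gamma$ for a $\kk$-linear map $\Gamma\colon M_1\to M$ with
\[
\Gamma(x^ra\otimes\phi)\in t^{\pm1}x^{r'}a\otimes\phi+\sum_{|j|<|r'|}Ax^j\otimes V(X_1X_2).
\]
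Since $r\mapsto r'$ is a bijection onto $\Z$, the map $\Gamma$ is bijective. As $\sigma'\iota'$ is injective on $M_1$, it follows that $\iota$ is injective. It also follows that $\sigma'$ induces an isomorphism
\[
V(X')/\iota'(M)\cong V(X)/\iota(M).
\]

This isomorphism commutes with dots and tokens at the ends of strings, because the error in sliding a dot through $\sigma'$ lies in $\iota(M)$. The remaining matchings for $X$ and $X'$ correspond by exchanging the two letters, and the strings at those letters cross in exactly one of two corresponding matchings. So we may choose their lifts $D,D'$ with either $D=\sigma'D'$ or $D'=\sigma D$. In both cases $\sigma'D'=D$. Hence the remaining elements of $B_\circ(\one,X)$ give a basis of $V(X)/\iota(M)$.
\end{proof}

\begin{theo}\label{basis}
Let $\kk$ be any commutative ring, let $z,t\in\kk^\times$, and let $k\in\Z$. For all objects $X,Y$ and every choice of reduced lifts, $B_\circ(X,Y)$ is a basis of $\Hom_{\Heis_k(A;z,t)}(X,Y)$ as a right $\Sym(A)\otimes\Sym(A)$-module.
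\end{theo}

\begin{proof}
Up to sign, $\Omega$ preserves decorated reduced lifts and the generators $\beta(o_r(a))$. So by Lemma~\ref{flip} we may assume $k\le0$. The presentation of $\Heis_k$ and the superalgebra $S$ commute with base change. We may therefore work over $\kk[z^{\pm1}]$ with $z$ an indeterminate, where $S$ becomes $S[z^{\pm1}]$. By Lemmas~\ref{span} and~\ref{reduce}, it remains to show that a relation
\begin{equation}\label{relation}
\sum_{\pi\in\mathfrak S_n}p_\pi T_\pi=0\quad\text{in }\End_{\Heis_k}(F^n),\qquad p_\pi\in P_n\otimes S[z^{\pm1}],
\end{equation}
forces every $p_\pi$ to vanish.

After multiplying by dots, we may choose $N\ge1$ such that all exponents of dots in the $p_\pi$ lie in $[0,N)$, and all coefficients lie in $S_N[z^{\pm1}]$. Here $S_N$ is generated by the $o_r(a)$ with $-N\le r<0$ or $l<r\le l+N$. Fix $m>(n+2)N$. We now choose the parameters of Section~\ref{sec:action} so that these bubbles stay independent.

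Let $R$ be the completion of $\kk(\!(v)\!)\otimes S_N$ for the grading in which the $o_r(a)$ have degree one. The even element $u_r:=\sum_bo_r(b)\otimes b^\vee$ of $R\otimes A$ satisfies $\tr(u_ra)=o_r(a)$. It lies in $Z$, because $o_r$ kills supercommutators. Choose distinct integers $d_i$, for $i\in I\sqcup J$, with $\sum_Id_i=\sum_Jd_j$. Put $\lambda_i^0:=v^{d_i}$, and then multiply one $\lambda_i^0$ with $i\in I$ by $(-1)^lt^2$. The $\lambda_i^0$ and their differences are units of $\kk(\!(v)\!)$. The polynomials $f:=\prod_I(w-\lambda_i^0)$ and $g^0:=\prod_J(w-\lambda_j^0)$ satisfy $f(0)=t^2g^0(0)$.

Next choose $h=\sum_{0<j<m}h_jw^j$, with $h_j\in Z$ of degree one, such that the coefficient of $w^{-r}$ in $h/f$ is
\[
u_r\ \text{ at }\infty\ \text{ for }l<r\le l+N,\qquad -u_r\ \text{ at }0\ \text{ for }-N\le r<0 .
\]
This is possible because the two conditions are triangular systems with unit diagonal, in the disjoint sets of unknowns $h_{m-1},\dots,h_{m-N}$ and $h_1,\dots,h_N$. By Hensel's lemma in the complete commutative ring $Z$, the polynomial $g:=g^0+h$ factors as $\prod_J(w-\lambda_j)$, with $\lambda_j-\lambda_j^0$ of positive degree. Put $\lambda_i:=\lambda_i^0$ for $i\in I$. Then \eqref{generic} holds, since it holds in degree zero, and $f(0)=t^2g(0)$.

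By Theorem~\ref{action}, the generators of $S_N$ act on $\vac$ by
\[
o_r(a)\mapsto tz^{-1}\big(o_r(a)+\kappa_r\tr(a)\big)\qquad\text{for some }\kappa_r\in\kk(\!(v)\!).
\]
This substitution is an automorphism of $(\kk(\!(v)\!)\otimes S_N)[z^{\pm1}]\subseteq R(\!(z)\!)$. Since $\kk$ is a direct summand of $\kk(\!(v)\!)$ as a $\kk$-module, the resulting homomorphism $S_N[z^{\pm1}]\to R(\!(z)\!)$ is injective. Write $\hat p_\pi$ for the image of $p_\pi$ under it.

Suppose that $\pi$ has maximal length with $p_\pi\ne0$. Take distinct colors $i_1,\dots,i_n\in I$. The summand $F_{i_n}\cdots F_{i_1}\vac$ of $F^n\vac$ has endomorphism algebra $R(\!(z)\!)\otimes A^{\otimes n}$, and $x_j$ acts on it by the scalar $\lambda_{i_j}$. Consider the component of \eqref{relation} that maps to this summand from the one whose coloring is carried to it by $\pi$. By \eqref{glue}, this component of $T_\pi$ is invertible, and that of every other $T_{\pi'}$ of no greater length is zero. Therefore
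\[
\hat p_\pi(\lambda_{i_1},\dots,\lambda_{i_n})=0 .
\]
Let $i_1,\dots,i_n$ range independently over $n$ disjoint $N$-element subsets of $I$. The corresponding Vandermonde matrices are invertible, and $\hat p_\pi$ has degree less than $N$ in each variable. So $\hat p_\pi=0$. Hence $p_\pi=0$, a contradiction.
\end{proof}

\begin{cor}
Over any commutative ring, $\beta$ is an isomorphism, and $\End_{\Heis_k}(F^n)\cong H_n\otimes\Sym(A)\otimes\Sym(A)$ as superalgebras for all $n\ge0$.
\end{cor}

\end{document}
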